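\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\trop}{\mathbb{T}}
\newcommand{\strop}{\mathbb{T}_{\pm}}
\newcommand{\puiseux}{\mathbb{K}}
\newcommand{\tP}{\mathcal{P}}
\newcommand{\tC}{\mathcal{C}}
\newcommand{\pP}{\bm{\mathcal{P}}}
\newcommand{\graph}{\mathcal{G}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
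\newcommand{\M}{\bm{M}}
\newcommand{\W}{\bm{W}}
\newcommand{\bb}{\bm{b}}
\newcommand{\cc}{\bm{c}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sval}{sval}

\title{A ratio test for the tropical simplex algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tropical linear programming, simplex method, Puiseux series}
\subjclass[2020]{14T90, 90C05}

\begin{document}

\begin{abstract}
Allamigeon, Benchimol, Gaubert and Joswig proved that the tropical simplex algorithm
follows the classical one over Puiseux series, at a cost of $O(n(m+n))$ per iteration for
$m$ constraints in $n$ variables. We give a short and self-contained proof, in which their
walk along a tropical edge is replaced by one direction vector and one ratio test.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Write $a\oplus b=\max(a,b)$ and $a\odot b=a+b$ for elements of
$\trop=\R\cup\{-\infty\}$. A tropical linear program asks for the minimum of
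$\max_j(c_j+x_j)$ over the points $x\in\trop^n$ that satisfy $m$ inequalities, each of
which compares two tropical affine forms. Such programs encode mean payoff
games~\cite{AGG12}, and their feasible sets are the valuations of ordinary polyhedra over
real Puiseux series~\cite{DY07}.

Allamigeon, Benchimol, Gaubert and Joswig~\cite{ABGJ15} discovered that the simplex method
over Puiseux series can be run on signs and valuations alone. The resulting procedure is
Algorithm~\ref{alg:main}. It applies to \emph{standard} programs, that is, those which
satisfy Assumptions~\ref{ass:primal}--\ref{ass:dual} below. A \emph{tropical pivoting
rule} is any way of choosing the index $k$ in the algorithm, and a classical rule is
\emph{compatible} with it if it makes the same choices. Our purpose is a simpler proof of
their main result.

\begin{theorem}[{\cite[Theorem~1]{ABGJ15}}]\label{th:main}
On a standard tropical linear program with $m$ inequalities in $n$ variables,
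Algorithm~\ref{alg:main} has the following properties, whatever the tropical pivoting rule.
\begin{enumerate}
\item[(i)] It stops, and its output is an optimal solution.
\item[(ii)] One pivot and one computation of reduced costs can be carried out in
$O(n(m+n))$ time.
\item[(iii)] For every lift of the program to real Puiseux series, its path is the
valuation of the path of the classical simplex method with a compatible rule.
\end{enumerate}
\end{theorem}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{The tropical simplex algorithm of~\cite{ABGJ15}}\label{alg:main}
\KwIn{A standard program, a basis $I$ and its basic point $x^I$.}
\While{some tropical reduced cost of $I$ is negative}{
 choose $k\in I$ with a negative tropical reduced cost\;
 replace $I$ and $x^I$ by the basis and the basic point at the other end of the tropical
 edge $\tP_{I\setminus\{k\}}$\;
}
\Return $x^I$\;
\end{algorithm}

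Most of the work in~\cite{ABGJ15} goes into the pivot. A tropical edge is a broken line
with up to $n$ pieces, and it is followed there piece by piece. This calls for a
classification of the tangent digraphs along the edge, a formula for the length of each
piece, update rules at the breakpoints for the digraph and for data attached to all $m$
constraints, and an amortized analysis.

We bypass these steps by looking beyond the end of the edge. Translate the current basic
point to the origin, and scale each inequality so that its largest coefficient is $0$.
Using the rows in $I$ only, a greedy procedure finds a vector $d$, in homogeneous
coordinates, which keeps the rows in $I\setminus\{k\}$ tight, satisfies row $k$, and has a
coordinate $-\infty$ (Lemma~\ref{lem:direction}). Among the inequalities violated by $d$,
take one whose right-hand side $\rho$ at $d$ is largest. This inequality enters the basis,
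and the new basic point has the homogeneous coordinates
\[
\max(d_j,\rho),\qquad j=1,\dots,n+1 .
\]
Tropical linearity shows that this point is feasible and makes $n$ rows tight
(Proposition~\ref{prop:ratio}). Nothing has to be checked between the two ends of the edge.

The link with Puiseux series is also shorter. One triangular system
(Lemma~\ref{lem:lift}) lifts feasible points, edges and basic points at once. It takes the
place of an argument by Farkas' lemma followed by an induction over sign patterns. (That
argument needs only sign genericity of the constraints. Ours uses their genericity, which
is a hypothesis of Theorem~\ref{th:main}.) We need neither the tropical Minkowski--Weyl
theorem, nor the structure of tropical segments, nor the symmetrized tropical semiring. The
outside tools are ordinary linear algebra and Dijkstra's algorithm.

Several ingredients come from earlier work. The tangent graph and its acyclicity
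(Lemma~\ref{lem:forest}) are taken from~\cite{ABGJ15}, with roots in~\cite{DS04,AGG13}.
Our construction of $d$ can be read as the edge traversal of~\cite{ABGJ15}, stripped of
the rows outside $I$ and continued to infinity. The computation of reduced costs by
diagonal scaling and longest paths is that of~\cite{ABGJ15}, which builds on~\cite{Plu90};
we only shorten its justification. Combining a point that satisfies an inequality with one
that violates it is the elementary step of the tropical double description
method~\cite{BH84,AGG13}. Lemma~\ref{lem:lift} is a linear instance of the principle that
transverse tropical intersections lift; compare~\cite{Stu94}. As for other approaches, the
pivot in~\cite{ABG14} simply tries every entering index, but it costs $O(mn(m+n^2))$. The
extension to degenerate programs in~\cite{ABGJ14} takes Theorem~\ref{th:main} as its
starting point. Related pivoting methods appear in~\cite{Loh20,Nis25}, and
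\cite{Ben14,Jos21} are general references. We know of no earlier proof of~(ii) that avoids
the piecewise traversal.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:lift} treats lifts. The
pivot is the subject of Section~\ref{sec:pivot}, and the reduced costs that of
Section~\ref{sec:costs}. Section~\ref{sec:proof} assembles the proof of
Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Signed tropical numbers and general position}
The set $\strop$ consists of $-\infty$ and, for each $a\in\R$, a \emph{positive} element
$a$ and a \emph{negative} element $\ominus a$, both of \emph{modulus} $a$. The modulus is
written $|\cdot|$, with $|{-\infty}|=-\infty$. The product $\odot$ adds moduli and
multiplies signs, so every element other than $-\infty$ is invertible. We never add signed
numbers. Put $w^+=|w|$ if $w$ is positive and $w^+=-\infty$ otherwise, and define $w^-$
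symmetrically. These notations apply entrywise to matrices. The row $i$ of a matrix $W$ is
$W_i$, the rows in a set $I$ form $W_I$, and $[n]=\{1,\dots,n\}$.

For $M\in\strop^{q\times q}$, the \emph{term} of a permutation $\pi$ is
$m_{1\pi(1)}\odot\dots\odot m_{q\pi(q)}$, with the sign reversed if $\pi$ is odd. A term is
\emph{dominant} if its modulus is finite and maximal among all terms. A rectangular matrix
is \emph{tropically generic} if, in each square submatrix, at most one permutation has a
dominant term. It is \emph{tropically sign generic} if, in each square submatrix, all
dominant terms have the same sign.

\subsection{Standard tropical linear programs}
Let $A\in\strop^{m\times n}$, $b\in\strop^m$ and $c\in\trop^{1\times n}$. Put $W=(A\ b)$ and
\[
\tC=\{x\in\trop^{n+1}\mid W_i^+\odot x\ge W_i^-\odot x\text{ for all }i\in[m]\},
\qquad\text{where}\quad W_i^\pm\odot x=\max_j\,(w_{ij}^\pm+x_j).
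\]
Row $i$ is \emph{tight} at $x$ if its inequality is an equality. We identify $x\in\trop^n$
with $(x,0)\in\trop^{n+1}$. The program is to minimize $c\odot x=\max_{j\in[n]}(c_j+x_j)$
over $\tP=\{x\in\tC\mid x_{n+1}=0\}$. The following conditions define standard programs,
and they are in force throughout.

\begin{assumption}\label{ass:primal}
The matrix $W$ is tropically generic, and none of its rows is identically $-\infty$.
\end{assumption}
\begin{assumption}\label{ass:finite}
Apart from $(-\infty,\dots,-\infty)$, the cone $\tC$ lies in $\R^{n+1}$.
\end{assumption}
\begin{assumption}\label{ass:dual}
Appending the row $c$ to $A$ gives a tropically sign generic matrix.
\end{assumption}

For $K\subset[m]$, let $\tP_K$ be the set of points of $\tP$ at which all rows in $K$ are
tight. A (feasible) \emph{basis} is a set $I$ of $n$ rows such that $A_I$ has a dominant
term and $\tP_I\ne\emptyset$. We shall see that $\tP_I$ is then a single point, the
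\emph{tropical basic point} $x^I$. The sets $\tP_{I\setminus\{k\}}$ with $k\in I$ are the
\emph{tropical edges} at $x^I$. In running times, arithmetic operations and comparisons of
real numbers have unit cost.

\subsection{Puiseux series}
Let $\puiseux$ be the field of generalized Puiseux series in $t$, with real coefficients
and real exponents~\cite{Mar10}. It is ordered: a series is positive if the coefficient of
its lowest power of $t$ is positive. The \emph{valuation} $\val\x$ is minus the lowest
exponent of $\x$, and $\val0=-\infty$. Attaching the sign of $\x$ gives the \emph{signed
valuation} $\sval\x\in\strop$, which is multiplicative. If the summands of largest
valuation in a finite sum have the same sign, the sum has their signed valuation. Thus, on
non-negative series, $\val$ turns sums into maxima and preserves the order.

A \emph{lift} of the program is a triple $(\A,\bb,\cc)$ over $\puiseux$ with signed
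valuation $(A,b,c)$. For instance, one may use the monomials $\pm t^{-a}$ and $0$. The
lifted program minimizes $\cc\x$ over $\pP=\{\x\in\puiseux^n\mid\A\x+\bb\ge0\}$. We put
$\W=(\A\ \bb)$, identify $\x$ with $(\x,1)$, and define tight rows and $\pP_K$ as above.
Moving the negative coefficients of each row to the right and taking valuations gives
\begin{equation}\label{eq:easy}
\x\in\pP_K\text{ and }\x\ge0\quad\Longrightarrow\quad\val\x\in\tP_K .
\end{equation}

\subsection{The simplex method}\label{sec:simplex}
A \emph{basis} of the lift is a set $I$ of $n$ rows with $\det\A_I\ne0$ and
$\pP_I\neq\emptyset$. The only point $\x^I$ of $\pP_I$ is an extreme point of $\pP$. The
\emph{reduced costs} $(\y_i)_{i\in I}$ are defined by $\cc=\sum_{i\in I}\y_i\A_i$, so that
\begin{equation}\label{eq:objective}
\cc\x-\cc\x^I=\sum_{i\in I}\y_i\,(\A_i\x+\bb_i)\qquad\text{for all }\x\in\puiseux^n .
\end{equation}
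The simplex method stops if $\y\ge0$. Otherwise it chooses $k$ with $\y_k<0$ and moves to
the other end of the edge $\pP_{I\setminus\{k\}}$.

Now let $I$ be a tropical basis, and let $M^k$ be $A_I$ with row $k$ replaced by $c$. The
\emph{tropical reduced cost} of $k\in I$ is
\begin{equation}\label{eq:cramer}
y_k=(\text{a dominant term of }M^k)\odot(\text{a dominant term of }A_I)^{-1},
\end{equation}
or $-\infty$ if $M^k$ has no dominant term. By Assumption~\ref{ass:dual}, these dominant
terms are the signed valuations of $\det\M^k$ and $\det\A_I$ in any lift. Cramer's rule
$\y_k=\det\M^k/\det\A_I$ therefore gives
\begin{equation}\label{eq:signs}
y_k=\sval\y_k\qquad\text{for every lift.}
\end{equation}

\begin{remark}
In~\cite{ABGJ15} the vector $y$ is introduced as the signed solution of a system of
tropical balances. It is the same vector: when $A_I$ has a dominant term and
Assumption~\ref{ass:dual} holds, the tropical Cramer theorem of~\cite{Plu90} says that
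this solution is unique and given by~\eqref{eq:cramer}. We make no use of that description.
\end{remark}

\section{Basic points, edges and their lifts}\label{sec:lift}

\subsection{Normalization and the tangent graph}
Let $x\in\tP$. The coordinates $x_j$ and the numbers $u_i=W_i^+\odot x$ are finite by
Assumptions~\ref{ass:primal} and~\ref{ass:finite}. To \emph{normalize at $x$} is to add
$x_j-u_i$ to the modulus of $w_{ij}$, and $x_j$ to $c_j$. In a lift, we multiply the
corresponding entries by $t^{u_i-x_j}$ and $t^{-x_j}$. This translates $\tC$ by $-x$,
multiplies the $j$th coordinate on $\pP$ by $t^{x_j}$, and preserves tightness. The moduli
of all terms of a given square submatrix are shifted by the same amount. Hence the
assumptions and the bases are unaffected, and $y_i$ becomes $u_i\odot y_i$. Normalizing
takes $O(mn)$ time. Afterwards $x=(0,\dots,0)$, and
\begin{equation}\label{eq:normal}
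W_i^+\odot x=0\ge W_i^-\odot x\quad\text{for all }i,
\qquad\text{so that}\qquad |w_{ij}|\le0\quad\text{for all }i,j .
\end{equation}

The \emph{tangent graph} $\graph_x$ is the bipartite graph on the rows tight at $x$ and
the $n+1$ columns, in which $i$ and $j$ are adjacent if $|w_{ij}|=0$ after normalization.
We call $j$ a positive or negative neighbor of $i$ according to the sign of $w_{ij}$. Every
tight row has a neighbor of each kind.

\begin{lemma}\label{lem:forest}
For $x\in\tP$, the graph $\graph_x$ is a forest, and at most $n$ rows are tight at $x$. If
$n$ rows are tight, then $\graph_x$ is a tree in which every row has exactly two neighbors.
\end{lemma}

\begin{proof}
Normalize at $x$. A cycle splits into two perfect matchings between its rows and its
columns. Both give terms of modulus $0$, which are dominant by~\eqref{eq:normal}. This
contradicts Assumption~\ref{ass:primal}. With $r$ tight rows, the forest has at least $2r$
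and at most $r+n$ edges. Hence $r\le n$, and both bounds are attained if $r=n$.
\end{proof}

When the tight rows form a set $I$ of size $n$, we can thus regard each $i\in I$ as an edge
between two columns, its \emph{positive end} and its \emph{negative end}. These edges form
a tree $\tree$ on the nodes $[n+1]$.

\subsection{Lifting a point with its tight rows}

\begin{lemma}\label{lem:lift}
Let $x\in\tP$, and let $I$ be the set of rows tight at $x$. In every lift, the rows of
$\A_I$ are linearly independent, and there is a point $\x\in\pP$ with positive coordinates
and valuation $x$ whose set of tight rows is $I$.
\end{lemma}

\begin{proof}
Normalize at $x$, and let $F=(f_{ij})$ be the real matrix of the coefficients of $t^0$ in
$\W_I$. Its non-zero entries correspond to the edges of $\graph_x$. Root every component
of $\graph_x$ at a column, with $n+1$ as one of the roots. Each row $i\in I$ has neighbors
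of both signs, so it has a child $\sigma(i)$ whose sign is opposite to that of its parent.

We first find a positive real vector $v$ with $Fv=0$. Set $v_j=1$ at the roots and work
outwards. Once the parent of row $i$ has its value, give small positive values to the
children other than $\sigma(i)$, and solve $F_iv=0$ for $v_{\sigma(i)}$. The solution is
positive if those values are small enough. Since $Fv=0$, the entries of $\W_Iv$ have
negative valuation.

Next we correct $v$. The columns $\sigma(i)$ are distinct and differ from $n+1$, so they
cut out a square submatrix $\B$ of $\A_I$. All neighbors of $\sigma(i)$ other than $i$ lie
deeper than $i$. Ordering the rows by depth therefore makes $(f_{i\sigma(i')})_{i,i'\in I}$
triangular with non-zero diagonal. Hence $\val\det\B=0$. In particular the rows of $\A_I$
are independent, and the entries of $\B^{-1}$ have valuation at most $0$. Subtract the
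vector $\B^{-1}\W_Iv$, whose entries have negative valuation, from the coordinates
$(v_{\sigma(i)})_{i\in I}$ of $v$. The result $\x$ has leading terms $v_j>0$ and satisfies
$\x_{n+1}=1$ and $\W_I\x=0$. For $i\notin I$ we have $W_i^+\odot x>W_i^-\odot x$, and thus
$\W_i\x>0$.
\end{proof}

\begin{corollary}\label{cor:lift}
Suppose that $\tP\neq\emptyset$, and fix any lift.
\begin{enumerate}
\item[(i)] All points of $\pP$ have positive coordinates, and $\val\pP_K=\tP_K$ for every
$K\subset[m]$.
\item[(ii)] The program and its lift have the same bases, namely the sets $I$ of $n$ rows
with $\tP_I\ne\emptyset$. For such a set, $\tP_I$ is the single point $x^I=\val\x^I$, and
no row outside $I$ is tight at $x^I$ or at $\x^I$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Lemma~\ref{lem:lift}, $\pP$ contains a positive point. If it also contained a point
with a non-positive coordinate, the segment between the two would contain a non-negative
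point with a zero coordinate. By~\eqref{eq:easy}, its valuation would violate
Assumption~\ref{ass:finite}. Now~\eqref{eq:easy} gives $\val\pP_K\subset\tP_K$, and
Lemma~\ref{lem:lift} gives the other inclusion.

(ii) A basis of either kind has $\tP_I\ne\emptyset$, by definition or by~(i). Conversely,
let $I$ have $n$ elements and let $x\in\tP_I$. By Lemma~\ref{lem:forest}, no further row is
tight at $x$. By Lemma~\ref{lem:lift}, $\det\A_I\ne0$, so $A_I$ has a dominant term, and
the point provided by that lemma is $\x^I$.
\end{proof}

\begin{example}\label{ex:running}
We borrow the running example of~\cite{ABGJ15}. After normalization at its basic point
$(4,4,2)$, it has $c=(2,4,1)$, and its rows $1,\dots,5$ read
\begin{gather*}
\max(x_2,x_4-3)\ge\max(x_1,x_3-2),\qquad x_3\ge\max(x_2,x_4-2),\\
x_2\ge x_4-4,\qquad x_1\ge\max(x_2-3,x_4-4),\qquad x_4\ge x_2 .
\end{gather*}
The basis is $I=\{1,2,5\}$. The edges $1$, $2$, $5$ of $\tree$ are $(2,1)$, $(3,2)$,
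$(4,2)$, with the positive end written first.
\end{example}

\section{Pivoting by a tropical ratio test}\label{sec:pivot}

\noindent
Fix a basis $I$ and a row $k\in I$, and put $K=I\setminus\{k\}$. In this section and the
next, the program is normalized at $x=x^I$.

The classical ratio test does not pass to valuations as it stands, because leading terms
may cancel when a multiple of the edge direction is added to $\x^I$. In homogeneous
coordinates, however, we are free to change the direction by a multiple of $\x^I$. We can
thereby make it non-negative with a zero coordinate, and then this cancellation
disappears. This is the motivation for the vector $d$ below; the proofs do not depend on it.

\subsection{The direction of an edge}
Algorithm~\ref{alg:direction} prunes the tree $\tree$ down to one node. It gives a common
value, the \emph{level} $\lambda$, to the nodes removed in each round. Ties are broken
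arbitrarily, and the level $-\infty$ is allowed.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{The direction of the edge $\tP_K$}\label{alg:direction}
$d\leftarrow(-\infty,\dots,-\infty)\in\trop^{n+1}$,\quad $S\leftarrow\tree$,\quad
$(i,\varepsilon,\lambda)\leftarrow(k,-,0)$\;
\While{true}{
 delete the edge $i$ from $S$, and keep as $S$ the component that contains the end of $i$
 of sign $\varepsilon$\;
 $d_j\leftarrow\lambda$ for every node $j$ of the other component\;
 \lIf{$S$ is a single node}{\Return $d$}
 choose an edge $i$ of $S$ and a sign $\varepsilon$ maximizing $W_i^\varepsilon\odot d$,
 and let $\lambda$ be the maximum\;
}
\end{algorithm}

\begin{lemma}\label{lem:direction}
Algorithm~\ref{alg:direction} runs in $O(n^2)$ time. Its output $d$ has largest coordinate
$0$ and smallest coordinate $-\infty$, and it satisfies
\[
W_k^+\odot d\ge W_k^-\odot d,\qquad W_e^+\odot d=W_e^-\odot d\quad\text{for all }e\in K .
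\]
\end{lemma}

\begin{proof}
Call $W_e^+\odot d$ and $W_e^-\odot d$ the \emph{sides} of the edge $e\in I$. Each
coordinate of $d$ is assigned at most once, so sides never decrease. By~\eqref{eq:normal},
a side that changes in a round of level $\lambda$ becomes at most $\lambda$. If an end of
$e$ receives the value $\lambda$, then the side of $e$ of the same sign becomes at least
$\lambda$.

At the start of a round, the sides of all edges of $S$ are at most $\lambda$. This is
trivial in the first round, and it holds by the choice of $\lambda$ in the others. These
sides are then still at most $\lambda$ at the end of the round, so the levels do not
increase. The first round gives the value $0$ to the positive end of $k$. Hence
$\max_jd_j=0$ and $W_k^+\odot d=0\ge W_k^-\odot d$. The last node of $S$ keeps the value
$-\infty$.

Let $e\in K$, and let $\lambda$ be the level of the round in which $e$ ceases to be an edge
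of $S$. If $e$ is not the deleted edge, both its ends receive $\lambda$. If it is, then its
side of sign $\varepsilon$ already equals $\lambda$, and its end of the opposite sign
receives $\lambda$. In either case both sides of $e$ equal $\lambda$ after this round. They
do not change again, as later levels are at most $\lambda$.

There are at most $n$ rounds. Store the $2n$ sides in an array, and update it in $O(n)$
time whenever a coordinate is assigned. Splitting $S$ and choosing $(i,\varepsilon)$ then
take $O(n)$ time per round.
\end{proof}

\subsection{The ratio test}
Since $d$ has both a finite and an infinite coordinate, Assumption~\ref{ass:finite} shows
that $d\notin\tC$. So the set of violated rows
\[
V=\{i\in[m]\mid W_i^+\odot d<W_i^-\odot d\}
\]
is not empty. It is disjoint from $I$ by Lemma~\ref{lem:direction}.

\begin{proposition}\label{prop:ratio}
Choose $\ell\in V$ such that $\rho=W_\ell^-\odot d$ is maximal, and put
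$z_j=\max(d_j,\rho)$ for $j\in[n+1]$.
\begin{enumerate}
\item[(i)] The set $I'=K\cup\{\ell\}$ is a basis, and $x^{I'}=(z_j-z_{n+1})_{j\in[n]}$.
\item[(ii)] In every lift, $\pP_K$ is the segment between the distinct points $\x^I$ and
$\x^{I'}$. The only bases containing $K$ are $I$ and $I'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) As $\ell\in V$, the number $\rho$ is finite, and so is $z$. Since $x=(0,\dots,0)$, we
have $z=d\oplus(\rho\odot x)$, whence
\[
W_i^\pm\odot z=\max\bigl(W_i^\pm\odot d,\ \rho+W_i^\pm\odot x\bigr).
\]
A row $i\notin V$ is satisfied by $d$ and by $x$, and therefore by $z$. Likewise, a row in
$K$ is tight at $d$ and at $x$, and therefore at $z$. For $i\in V$ we have
$W_i^+\odot d<W_i^-\odot d\le\rho$, so~\eqref{eq:normal} gives
$W_i^+\odot z=\rho\ge W_i^-\odot z$, with equality for $i=\ell$. Subtracting $z_{n+1}$ from
all coordinates of $z$ thus yields a point of $\tP_{I'}$, and Corollary~\ref{cor:lift}(ii)
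applies.

(ii) The matrix $\A_K$ has rank $n-1$, so $\pP_K$ is a convex subset of a line. It contains
the extreme points $\x^I$ and $\x^{I'}$ of $\pP$. By Corollary~\ref{cor:lift}(ii), distinct
bases have distinct basic points. Hence these two points are the ends of $\pP_K$, and no
third basis contains $K$.
\end{proof}

Thus $I'$ and $x^{I'}$ are the outcome of the pivot in Algorithm~\ref{alg:main}. Given $d$,
they are found in $O(mn)$ time.

\begin{remark}
The whole edge can be read from $d$ and $\rho$. By Corollary~\ref{cor:lift}(i), $\tP_K$
consists of the points $(\alpha\odot x^I)\oplus(\beta\odot x^{I'})$ with
$\max(\alpha,\beta)=0$. Up to adding a constant to all coordinates, these are the vectors
$(\max(d_j,\lambda))_j$ with $\rho\le\lambda\le0$. The breakpoints occur at the values
$d_j$ strictly between $\rho$ and $0$.
\end{remark}

\begin{example}
Take $k=5$ in Example~\ref{ex:running}. The successive triples $(i,\varepsilon,\lambda)$
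are $(5,-,0)$, $(2,-,-2)$ and $(1,+,-3)$. They remove the nodes $4$, $3$ and $1$, so
$d=(-3,-\infty,-2,0)$. Only row $3$ is violated, and $\rho=-4$. The new basis is
$\{1,2,3\}$, with $z=(-3,-4,-2,0)$. In the original coordinates this is the point $(1,0,0)$.
\end{example}

\section{Reduced costs}\label{sec:costs}

\noindent
It remains to evaluate the $n$ quotients~\eqref{eq:cramer} quickly. Root $\tree$ at $n+1$,
and renumber the rows in $I$ so that row $j\in[n]$ is the edge between the node $j$ and its
parent. Then $|a_{jj}|=0$, and $a_{11}\odot\dots\odot a_{nn}$ is a dominant term of $A_I$
by~\eqref{eq:normal}. Consider the digraph on $\{0,1,\dots,n\}$ with the arcs
\[
0\to j\ \text{ of weight }\ c_j\odot a_{jj}^{-1},\qquad
i\to j\ \text{ of weight }\ (\ominus0)\odot a_{ij}\odot a_{jj}^{-1}
\qquad(i,j\in[n],\ i\ne j).
\]
The \emph{weight} of a path is the product in $\strop$ of the weights of its arcs, and its
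\emph{length} is the modulus of its weight.

\begin{proposition}\label{prop:costs}
The tropical reduced cost $y_k$ is the weight of any longest simple path from $0$ to $k$.
All tropical reduced costs can be computed in $O(n^2)$ time.
\end{proposition}

\begin{proof}
A permutation of $[n]$ has a cycle $k\mapsto j_1\mapsto\dots\mapsto j_r=k$, which defines
the simple path $0\to j_1\to\dots\to j_r$. Up to sign, its term in $M^k$ is the product of
$c_{j_1}\odot a_{j_1j_2}\odot\dots\odot a_{j_{r-1}j_r}$ and further entries of $A_I$.
By~\eqref{eq:normal}, the modulus of this term is at most the length of the path.
Conversely, every simple path from $0$ to $k$ arises from a permutation that fixes all
indices off the cycle. That permutation has sign $(-1)^{r-1}$, so its term divided by
$a_{11}\odot\dots\odot a_{nn}$ is exactly the weight of the path. A longest path therefore
gives a term of $M^k$ of maximal modulus, and the first claim follows
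from~\eqref{eq:cramer}. This includes the case where all paths have length $-\infty$.

Only arcs leaving $0$ can have positive length, and each path from $0$ to $k$ uses exactly
one such arc. After subtracting a constant from the lengths of the arcs leaving $0$, all
lengths are non-positive. Dijkstra's algorithm~\cite{Dij59}, applied to their negatives,
finds a tree of longest paths from $0$ in $O(n^2)$ time. One traversal of this tree yields
the weights.
\end{proof}

\begin{example}
In Example~\ref{ex:running}, the nodes $1,2,3$ correspond to the rows $1,5,2$. All three
longest paths are single arcs, and the reduced costs of these rows are $\ominus2$,
$\ominus4$ and $1$. So a pivoting rule may choose row $1$ or row $5$.
\end{example}

\section{Proof of the main theorem and extension to Hahn series}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix any lift. Since a basic point is given, $\tP\ne\emptyset$ and Corollary~\ref{cor:lift}
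applies. In particular, the initial basis is a basis of the lift.

(iii) Suppose that both algorithms are at the basis $I$. By~\eqref{eq:signs}, either both
stop, or both have the same candidates for $k$. With compatible rules they choose the same
$k$, and by Proposition~\ref{prop:ratio} they reach the same basis $I'$. By
Corollary~\ref{cor:lift}, the valuation sends $\x^I$ to $x^I$ and $\x^{I'}$ to $x^{I'}$,
and it maps the edge $\pP_{I\setminus\{k\}}$ onto $\tP_{I\setminus\{k\}}$.

(i) In any tropical pivot from $I$ to $I'$ we have $\y_k<0$, and row $k$ is not tight at
$\x^{I'}$. Hence~\eqref{eq:objective} gives
\[
\cc\x^{I'}-\cc\x^I=\y_k\,(\A_k\x^{I'}+\bb_k)<0 .
\]
No basis is repeated, so the algorithm stops. At the final basis $I$ we have $\y\ge0$, and
\eqref{eq:objective} shows that $\cc\x\ge\cc\x^I$ for all $\x\in\pP$. The vectors $\cc$,
$\x$ and $\x^I$ are non-negative, and $\val\pP=\tP$. Taking valuations gives
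$c\odot x\ge c\odot x^I$ for all $x\in\tP$.

(ii) Normalizing at $x^I$ and building $\tree$ take $O(mn)$ time. The reduced costs and the
vector $d$ take $O(n^2)$ time, by Proposition~\ref{prop:costs} and
Lemma~\ref{lem:direction}. The ratio test takes $O(mn)$ time. Undoing the normalization in
$y$ and $x^{I'}$ takes $O(n)$ time.
\end{proof}

The argument also gives the extension to Hahn series stated in~\cite{ABGJ15}. Tropical
numbers were only added, subtracted and compared, and the small positive numbers in
Lemma~\ref{lem:lift} are coefficients, not exponents. We may therefore replace $\trop$ by
$G\cup\{-\infty\}$, for any totally ordered abelian group $G$, and $\puiseux$ by the field
of Hahn series with real coefficients and exponents in $G$. Theorem~\ref{th:main} and its
proof are unchanged, provided that operations in $G$ are counted at unit cost.

\begin{thebibliography}{ABGJ15}

\bibitem[ABG14]{ABG14}
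X.~Allamigeon, P.~Benchimol, and S.~Gaubert.
\newblock The tropical shadow-vertex algorithm solves mean payoff games in polynomial time
on average.
\newblock In {\em Automata, Languages, and Programming (ICALP 2014), Part I}, pages
89--100. Springer, 2014. arXiv:1406.5433.

\bibitem[ABGJ14]{ABGJ14}
X.~Allamigeon, P.~Benchimol, S.~Gaubert, and M.~Joswig.
\newblock Combinatorial simplex algorithms can solve mean payoff games.
\newblock {\em SIAM J. Optim.}, 24(4):2096--2117, 2014. arXiv:1309.5925.

\bibitem[ABGJ15]{ABGJ15}
X.~Allamigeon, P.~Benchimol, S.~Gaubert, and M.~Joswig.
\newblock Tropicalizing the simplex algorithm.
\newblock {\em SIAM J. Discrete Math.}, 29(2):751--795, 2015. Numbering as in
arXiv:1308.0454.

\bibitem[AGG12]{AGG12}
M.~Akian, S.~Gaubert, and A.~Guterman.
\newblock Tropical polyhedra are equivalent to mean payoff games.
\newblock {\em Internat. J. Algebra Comput.}, 22(1), 2012.

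\bibitem[AGG13]{AGG13}
X.~Allamigeon, S.~Gaubert, and \'E.~Goubault.
\newblock Computing the vertices of tropical polyhedra using directed hypergraphs.
\newblock {\em Discrete Comput. Geom.}, 49(2):247--279, 2013.

\bibitem[Ben14]{Ben14}
P.~Benchimol.
\newblock {\em Tropical aspects of linear programming}.
\newblock PhD thesis, \'Ecole Polytechnique, 2014.

\bibitem[BH84]{BH84}
P.~Butkovi\v{c} and G.~Heged\"us.
\newblock An elimination method for finding all solutions of the system of linear
equations over an extremal algebra.
\newblock {\em Ekonom.-Mat. Obzor}, 20:203--215, 1984.

\bibitem[Dij59]{Dij59}
E.~W. Dijkstra.
\newblock A note on two problems in connexion with graphs.
\newblock {\em Numer. Math.}, 1:269--271, 1959.

\bibitem[DS04]{DS04}
M.~Develin and B.~Sturmfels.
\newblock Tropical convexity.
\newblock {\em Doc. Math.}, 9:1--27, 2004.

\bibitem[DY07]{DY07}
M.~Develin and J.~Yu.
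\newblock Tropical polytopes and cellular resolutions.
\newblock {\em Experiment. Math.}, 16(3):277--291, 2007.

\bibitem[Jos21]{Jos21}
M.~Joswig.
\newblock {\em Essentials of Tropical Combinatorics}, volume 219 of {\em Graduate Studies
in Mathematics}.
\newblock AMS, 2021.

\bibitem[Loh20]{Loh20}
G.~Loho.
\newblock Abstract tropical linear programming.
\newblock {\em Electron. J. Combin.}, 27(2):P2.51, 2020.

\bibitem[Mar10]{Mar10}
T.~Markwig.
\newblock A field of generalised {P}uiseux series for tropical geometry.
\newblock {\em Rend. Semin. Mat. Univ. Politec. Torino}, 68(1):79--92, 2010.

\bibitem[Nis25]{Nis25}
Y.~Nishida.
\newblock Combinatorial algorithm for tropical linearly factorized programming.
\newblock arXiv:2507.07596, 2025.

\bibitem[Plu90]{Plu90}
M.~Plus.
\newblock Linear systems in $(\max,+)$ algebra.
\newblock In {\em Proceedings of the 29th IEEE Conference on Decision and Control}, pages
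151--156, 1990.

\bibitem[Stu94]{Stu94}
B.~Sturmfels.
\newblock Viro's theorem for complete intersections.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 21(3):377--386, 1994.

\end{thebibliography}

\end{document}
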